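# Calabi–Yau Periods, the $D$-map of Inflaton Potentials and the Rigidity of the Starobinsky Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fré and Sorin attached a fourth-order Picard–Fuchs equation to every positive inflaton potential $V(\phi)$, by regarding its $D$-map image as the axial symmetric descendant of a one-dimensional special Kähler manifold. They left open whether this parent can come from a Calabi–Yau threefold. We answer the question for all elementary potentials at once, and more generally for all potentials built by quadratures. Among these, the only $D$-term potentials that descend from a polarized integral variation of Hodge structure on an algebraic curve are $V_0(\epsilon-e^{-\phi/\sqrt3})^2$ with $\epsilon=1,0,-1$. The first is the Starobinsky potential. Allowing arbitrary parametrizations and solutions of second-order equations adds only three explicit Kähler potentials. Every other $D$-term descendant satisfies an autonomous algebraic differential equation of minimal order nine, and it determines its Picard–Fuchs equation and Fayet–Iliopoulos term uniquely, up to scale. The obstruction to a closed form extends to flux potentials with the Weil–Petersson kinetic term.

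## 1 Introduction

Measurements of the cosmic microwave background are well described by a single inflaton with a plateau potential, the standard example being the Starobinsky model [3]. Minimal supergravity [2] realizes positive potentials as $D$-terms, at the price of a freely chosen Kähler surface with one isometry. Supergravity therefore does not select the potential. Any selection has to come from the microscopic origin of the surface.

Fré and Sorin [1] called the passage from the potential to the surface the *$D$-map* and proposed such an origin. They restrict the Kähler potential of a one-modulus special Kähler manifold to the imaginary axis, which gives its *axial symmetric descendant*. They also gave an algorithm that produces a symplectic Picard–Fuchs equation from any $V(\phi)$. They asked whether a Calabi–Yau threefold or a chiral ring stands behind this equation, in particular for the integrable potentials of [19].

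**Earlier work.** Later papers determined the topology and isometry type of the surface [4]. The Starobinsky potential is known to arise from the cubic special geometry with a Fayet–Iliopoulos term [2, 5]. Potentials built from Calabi–Yau periods have been studied through expansions near special points and boundaries of moduli space [6, 7]. To our knowledge the question of [1] has remained open.

On the mathematical side, the Yukawa coupling of the quintic obeys a differential equation of order seven [8]. Zudilin [9] proved that this order is minimal, as is the order ten for the prepotential. Obstructions to solving linear equations by equations of lower order are developed in [12]. Those results concern functions of the special coordinate or of the algebraic modulus. The canonical field $\phi$ is neither, so we need an obstruction that is independent of the parameter. We obtain it with the method of Ax [10], applied to the connection form as in [11].

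**Rigidity of the Starobinsky potential.** Local special geometry puts no constraint on an analytic $V(\phi)$. A parent of geometric origin constrains it severely. The only elementary $D$-term potentials that survive are the Starobinsky potential, with exactly its standard slope, and its two companions with zero or opposite Fayet–Iliopoulos term. We also treat the $F$-term allowed in [1].

**Potentials of order nine.** For the mirror quintic, and whenever the monodromy is Zariski dense in $\mathrm{Sp}(4,\mathbb C)$, the descendant potential has no closed form in any parametrization. We determine its exact differential order.

**Uniqueness of the parent.** The equation produced in [1] depends on a choice of coordinate and on an integration constant. We prove that, for dense monodromy, a potential has at most one parent of geometric origin.

**Structure of the paper.** Section 2 constructs all the local parents of a potential. Section 3 gives the definitions and the main theorem. Sections 4 and 5 prove it for reduced and for full monodromy. Section 6 applies it to the integrable potentials, to the algorithm of [1] and to flux potentials. Section 7 concludes.

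## 2 The $D$-map and the special Kähler parents of a potential

### 2.1 The $D$-map

We use the normalizations of [1]. The Kähler potential $J(C)$ depends on the flat coordinate $C$ and satisfies $J''>0$. A prime, or $D$, means $d/dC$, and other derivatives are written as subscripts. With a Fayet–Iliopoulos constant $\xi$ and real couplings $g,m$, Section 4 of [1] gives

$$\hat J=J+\xi C,\qquad P=\hat J',\qquad d\phi^2=J''dC^2,\qquad V=g^2P^2+m^2e^{\hat J}\Big(\frac{P^2}{J''}-3\Big). \tag{2.1}$$

The case $m=0$ is the pure $D$-term. It follows that

$$P_\phi=\frac{d\phi}{dC},\qquad P_\phi^2=J'',\qquad \hat J_\phi=\frac{P}{P_\phi}. \tag{2.2}$$

In reduced Planck units the canonical field is $\sqrt2\,\phi$ [4], so the Starobinsky potential is $V_0(1-e^{-\phi/\sqrt3})^2$.

### 2.2 Axial symmetric descendants

A prepotential $\mathcal F(t)$ defines a symplectic section and a Kähler potential:

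$$\mathbf V=(1,\ t,\ 2\mathcal F-t\mathcal F_t,\ \mathcal F_t),\qquad e^{-\mathcal K}=-i\langle\overline{\mathbf V},\mathbf V\rangle=4\,(\mathrm{Im}\,\mathcal F-\mathrm{Im}\,t\ \mathrm{Re}\,\mathcal F_t). \tag{2.3}$$

Here $\langle v,w\rangle=v_1w_3+v_2w_4-v_3w_1-v_4w_2$. Assume the reality condition $\mathcal F(iC)=iH(C)$, with $H$ real. The descendant of Definition 9.1 of [1] is the restriction of $\mathcal K$ to $t=iC$. Up to an additive constant it is

$$J=-\log f,\qquad f=H-CH',\qquad f'=-CH''. \tag{2.4}$$

In [1] this restriction is evaluated as $-\log 4H$. That omits the term $-CH'$, which makes no difference for the cubic prepotential. We use (2.4), which is what the definition gives.

On the axis, the Laplacian of $e^{-\mathcal K}/4$ equals $-2H''=2f'/C$, and its derivative along $\mathrm{Re}\,t$ vanishes. The metric of the parent there is therefore

$$g_{t\bar t}=\tfrac14\,J'\Big(J'+\frac2C\Big). \tag{2.5}$$

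### 2.3 The local parents and their Picard–Fuchs equations

Let $V=P^2$ be analytic, with $V>0$ and $V_\phi\neq0$. Equations (2.2) and (2.4) are inverted by three quadratures:

$$C=c+\int\frac{d\phi}{P_\phi},\qquad J=\int P\,dC-\xi C,\qquad H=-C\int\frac{e^{-J}}{C^2}\,dC. \tag{2.6}$$

The last two integration constants only rescale $H$ and add a multiple of $C$ to it. Restoring $g$ rescales $C$. The parents thus form a family with two parameters $(c,\xi)$. At any given point we can choose them so that $CJ'>0$, which makes (2.5) positive.

When $H'''\neq0$, the Picard–Fuchs equation has the standard form [14]

$$D^2\,\frac1{H'''}\,D^2w=0,\qquad w\in\mathrm{span}\{1,\ C,\ 2H-CH',\ H'\}. \tag{2.7}$$

So every such potential is locally a descendant, and all four periods are given by quadratures. Any restriction on $V$ must come from global properties of the parent.

## 3 Mathematical definition of geometric descendants

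**Definition 3.1.** Consider a polarized integral variation of Hodge structure of weight three and Hodge numbers $(1,1,1,1)$ on a smooth connected complex algebraic curve $M$. Suppose that on some disc of $M$, in some real flat symplectic basis, $H^{3,0}$ is spanned by (2.3), where $t$ is a local coordinate and $\mathcal F$ obeys the reality condition. We call this a *geometric parent*. The function $V(\phi)$ defined by (2.1) and (2.4), on an interval where $J''>0$, is a *geometric descendant*. We write $G$ for the identity component of the Zariski closure of the monodromy group.

This covers all algebraic families of Calabi–Yau threefolds with $h^{2,1}=1$. It also covers rank-four subvariations of this type in larger families, and any chiral ring whose periods define such a variation.

**Definition 3.2.** A *tower* in a local parameter $u$ is a chain of fields of meromorphic germs
$$\mathbb C=\mathbb K_0\subset\mathbb K_1\subset\dots\subset\mathbb K_n,$$
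each stable under $d/du$, with $\mathrm{trdeg}(\mathbb K_i/\mathbb K_{i-1})\le2$. A potential has *closed form* if, near some point and for some $u$, both $\phi$ and $V$ lie in a tower. It is *Liouvillian* if one can take $u=\phi$, with each step adjoining an algebraic element, a primitive, or the exponential of a primitive.

For fixed $u$ this is the 2-reducibility of Nishioka (see [12]). Elementary functions are Liouvillian. A tower may also adjoin, at each step, a solution of any algebraic differential equation of order at most two. Hypergeometric, elliptic and Painlevé functions are therefore allowed. The freedom in $u$ admits inverse functions and parametric formulae.

**Theorem 3.3.** *Let $V$ be a non-constant geometric descendant.*

**a)** *$V$ has closed form if and only if $G\neq\mathrm{Sp}(4,\mathbb C)$. In that case, up to a rescaling of $C$ and an additive constant, $J$ is one of*

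$$\begin{aligned}
\mathsf S:&\quad J=-3\log C,\\
\mathsf Q:&\quad J=-\log|1-C^2|,\\
\mathsf T_\varepsilon:&\quad J=-\log\frac{|s|^3}{(1-\varepsilon s^2)^2},\qquad C=\frac{s\,(3+\varepsilon s^2)}{1-\varepsilon s^2},\qquad\varepsilon=\pm1 .
\end{aligned} \tag{3.1}$$

**b)** *$V$ is Liouvillian if and only if $J$ is of type $\mathsf S$. After a shift and possibly a reflection of $\phi$, it is then*

$$V=g^2\Big(\xi-\frac3C\Big)^2+m^2\,\frac{\xi(\xi C-6)}{3C^2}\,e^{\xi C},\qquad C=e^{\phi/\sqrt3}. \tag{3.2}$$

*All these potentials are geometric descendants. For $m=0$ they reduce, after a further shift, to*

$$V=V_0\big(\epsilon-e^{-\phi/\sqrt3}\big)^2,\qquad \epsilon\in\{1,0,-1\}. \tag{3.3}$$

**c)** *If $G=\mathrm{Sp}(4,\mathbb C)$ and $m=0$, then $V,\partial_\phi V,\dots,\partial_\phi^9V$ satisfy a non-trivial polynomial relation with constant coefficients. There is no such relation of lower order.*

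**d)** *In the situation of c), suppose that $V$ is also the pure $D$-term descendant of a second geometric parent, with data $H_2,\xi_2$. Then $H_2(C)=kH(\lambda C)+AC$ and $\xi_2=\lambda\xi$ for some constants $k,\lambda,A$. The two equations (2.7) thus agree up to a rescaling of $C$.*

We use three standard facts about polarized integral variations on an algebraic curve.

- **H1.** The Hodge bundles, the polarization and the connection are algebraic [15].
- **H2.** The group $G$ is semisimple, possibly trivial [15, 16].
- **H3.** The Hodge components of a global flat section are flat [15, Theorem 7.22].

They apply equally to tensor constructions and to finite covers.

## 4 The descendants with reduced monodromy

### 4.1 The possible period curves

Suppose $G\neq\mathrm{Sp}(4,\mathbb C)$. We show that either $\mathcal F$ is quadratic, or the period vector is proportional to $(1,\tau,\tau^2,\tau^3)$ in a real basis. This alternative is essentially known (compare [17]), and we include the argument for completeness.

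Let $\mathcal F_{ttt}\not\equiv0$, and pass to a finite cover on which the monodromy is dense in $G$. Let $\theta:H^{p,q}\to H^{p-1,q+1}$ be the Kodaira–Spencer map. Its cube is the Yukawa coupling, so at a generic point $\theta$ is a single Jordan block.

A flat endomorphism of pure Hodge type commutes with $\theta$. By H3, every global flat endomorphism therefore lies in $\mathbb C[\theta]$, which contains no non-trivial projector. By H2, $G$ acts irreducibly. The only proper connected semisimple irreducible subgroup of $\mathrm{Sp}(4,\mathbb C)$ is, up to conjugacy, $\mathrm{Sym}^3\mathrm{SL}(2,\mathbb C)$.

Under this group $\mathrm{End}\,\mathbb C^4=\mathbf1\oplus\mathbf3\oplus\mathbf5\oplus\mathbf7$. The flat endomorphisms of this local system form the algebra $\mathbb C^4$, which has no nilpotent elements. By H3 they are all of type $(0,0)$, so they commute with $\mathrm{ad}\,\theta$. Hence $\theta$ normalizes $\mathfrak g=\mathrm{Lie}\,G$.

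Since $\mathfrak{sp}(4)=\mathbf3\oplus\mathbf7$, the algebra $\mathfrak g$ is its own normalizer. Thus $\theta\in\mathfrak g$, and by reality $\bar\theta\in\mathfrak g$. The line $H^{3,0}=\ker\bar\theta$ is then the kernel of a nilpotent element of $\mathfrak{sl}(2)$ on $\mathrm{Sym}^3\mathbb C^2$, so it is spanned by a cube. The real form of $G$ is $\mathrm{SL}(2,\mathbb R)$, because the $\mathbf4$ of $\mathrm{SU}(2)$ is not real. This proves the claim.

In both cases $\mathcal F$ is algebraic in $t$. A single non-zero instanton coefficient therefore forces $G=\mathrm{Sp}(4,\mathbb C)$.

### 4.2 The admissible symplectic frames

The descendant depends on the frame, so we must find all frames that obey the reality condition.

**The quadratic case.** If $H=A_0+A_1C+A_2C^2$, then $f=A_0-A_2C^2$, and (2.5) gives $g_{t\bar t}=A_0A_2/f^2$. The polarization makes this positive. Rescaling $C$ gives type $\mathsf Q$.

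**The cubic case.** The reality condition says
$$\overline{\mathbf V(iC)}=\sigma\mathbf V(iC),\qquad \sigma=\mathrm{diag}(1,-1,-1,1).$$
So $\sigma$ is a real involution that preserves the twisted cubic and reverses the symplectic form. It is therefore $\mathrm{Sym}^3$ of a real $2\times2$ involution of determinant $-1$. After a real Möbius transformation it acts on $(1,\tau,\tau^2,\tau^3)$ as $\tau\to-\tau$, and the axis is $\tau=is$.

The first two periods $X^0,X^1$, whose ratio is $t=X^1/X^0$, are respectively even and odd under $\sigma$:

$$X^0=a+b\tau^2,\qquad X^1=c\tau+d\tau^3,\qquad a,b,c,d\in\mathbb R. \tag{4.1}$$

Their symplectic pairing must vanish. The invariant pairing of two cubic polynomials is $pq_{\tau\tau\tau}-p_\tau q_{\tau\tau}+p_{\tau\tau}q_\tau-p_{\tau\tau\tau}q$, so $3ad+bc=0$. Moreover
$$f\ \propto\ \frac{(\mathrm{Im}\,\tau)^3}{|X^0|^2}=\frac{s^3}{(a-bs^2)^2}.$$
There are three possibilities.

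- If $b=0$, then $d=0$, $C\propto s$ and $f\propto C^3$. This is type $\mathsf S$.
- If $a=0$, then $c=0$, $C\propto s$ and $f\propto1/C$. This has $J''<0$ and is excluded.
- If $ab\ne0$, rescale $\tau$ so that $b/a=\varepsilon=\pm1$. Then $X^1\propto3\tau-\varepsilon\tau^3$, which gives type $\mathsf T_\varepsilon$.

For $\mathsf S$ and $\mathsf Q$ put $s=C$. In every case $\phi$ is a primitive of an algebraic function of $s$, and $V$ is rational in $s$ and $e^{\xi C}$. So $V$ has closed form.

Inserting type $\mathsf S$ in (2.1) gives (3.2), which is elementary. This type is realized by $\mathrm{Sym}^3H^1(E)\subset H^3(E\times E\times E)$, for a non-isotrivial family of elliptic curves $E$.

### 4.3 The types $\mathsf Q$ and $\mathsf T_\varepsilon$ are not Liouvillian

The expression $J''dC^2$ is a rational quadratic differential in $s$. Its square root $\eta=d\phi$ is a meromorphic one-form on a compact Riemann surface $\mathcal R$.

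**The residues.** For both types there is a point where $w=1/C$ is a local coordinate and $f$ is $C^2$ times a unit. There $J''dC^2=(2+O(w))\,dw^2/w^2$, so $\eta$ has a simple pole with residue $\pm\sqrt2$.

For $\mathsf Q$ we have $J''=2(1+C^2)/(1-C^2)^2$, which gives the residue $\pm1$ at $C=1$. For $\mathsf T_\varepsilon$ we have $J''=3/C^2+O(1)$ at $s=0$, which gives the residue $\pm\sqrt3$. In both cases $\eta$ has two residues whose ratio is irrational.

The following lemma is a residue argument of the kind used by Rosenlicht and developed in [13].

**Lemma 4.1.** *No non-constant element of $\mathbb C(\mathcal R)$ is a Liouvillian function of $\phi$.*

*Proof.* Otherwise $\mathbb C(\mathcal R)$ is algebraic over the top of a Liouvillian tower. Let $k\subset k(y)$ be the first step at which it becomes algebraic, and replace $k$ by its algebraic closure. Then $s$ and $y$ are transcendental over $k$, and either $y_\phi\in k$ or $y_\phi/y\in k$. The compositum $N$ of $k(y)$ and $\mathbb C(\mathcal R)$ is the function field of a curve over $k$ that covers $\mathcal R$. Its field of constants is $\mathbb C$.

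Let $\delta$ be the $k$-derivation of $N$ with $\delta y=1$ in the first case and $\delta y=y$ in the second. It commutes with $\partial_\phi$, as one checks on $k$ and on $y$. Write $\eta=r\,ds$, so that $s_\phi=1/r$. Then
$$\partial_\phi(r\,\delta s)=\frac{r_s}{r}\,\delta s+r\,\delta\Big(\frac1r\Big)=0 .$$
So $r\,\delta s=c$ is a constant. As differentials over $k$, we get $\eta=c\,dy$ or $\eta=c\,dy/y$. All residues of the right-hand side lie in $c\mathbb Z$. The residues of the pull-back of $\eta$ are positive integer multiples of those on $\mathcal R$, so two of them have irrational ratio. This is a contradiction. $\square$

**Application to $V$.** Write $V=a+be^{\xi C}$ with $a,b\in\mathbb C(s)$. If $\xi=0$ or $b=0$, the lemma applies directly.

Otherwise $V$ is transcendental over $\mathbb C(\mathcal R)$ and satisfies
$$V_\phi=\alpha V+\beta,\qquad \alpha,\beta\in\mathbb C(\mathcal R),\qquad \alpha\,\eta=\frac{db}{b}+\xi\,dC .$$
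The last form has a double pole at $w=0$, where $\eta$ has a simple pole. So $\alpha$ is not constant, and $V_\phi\notin\mathbb C(V)$. Since $\mathbb C(V)$ is algebraically closed in $\mathbb C(\mathcal R)(V)$, the functions $V$ and $V_\phi$ are algebraically independent. The field $\mathbb C(\mathcal R)(V)$ has transcendence degree two, so $s$ is algebraic over $\mathbb C(V,V_\phi)$. If $V$ were Liouvillian, $s$ would be too, contradicting the lemma.

## 5 The descendants with full symplectic monodromy

Throughout this section $G=\mathrm{Sp}(4,\mathbb C)$, as for the mirror quintic [18].

### 5.1 The field of periods

Let $z$ be a non-constant rational function on $M$. By H1 there is a rational symplectic frame of the Hodge bundle whose first vector spans $H^{3,0}$. Its period matrix $\Pi$ satisfies

$$\Pi_z=\Pi\mathcal A,\qquad\mathcal A\in\mathfrak{sp}(4,\mathbb C(M)). \tag{5.1}$$

The first column $\Omega$ of $\Pi$ is proportional to $\mathbf V$. Put $\mathbb F=\mathbb C(M)(\Pi)$. This field contains $C$, $H$ and all the derivatives of $H$.

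A polynomial relation over $\mathbb C(M)$ satisfied by $\Pi$ is also satisfied by its monodromy translates, which are Zariski dense. So $\mathbb F$ is the function field of $M\times\mathrm{Sp}(4,\mathbb C)$. It has transcendence degree 11, and the four entries of $\Omega$ are algebraically independent. Each $x\in\mathfrak{sp}(4,\mathbb C)$ defines a derivation $L_x$ of $\mathbb F$ by $L_xz=0$ and $L_x\Pi=x\Pi$. It commutes with $d/dz$.

Let $(\mathbb K,\partial)$ be either $(\mathbb F,D)$ or the field of all meromorphic germs with $\partial=d/du$. For a $\mathbb C$-derivation $\delta$ of $\mathbb K$, define

$$\omega(\delta)=(\delta\Pi-\Pi\mathcal A\,\delta z)\,\Pi^{-1}\in\mathfrak{sp}(4,\mathbb K). \tag{5.2}$$

Then $\omega(\partial)=0$, and on $\mathbb F$ we have $\delta=\delta z\,\frac d{dz}+L_{\omega(\delta)}$. Computing $[\delta_1,\delta_2]\Pi$ from (5.2) gives

$$\omega([\delta_1,\delta_2])=\delta_1\omega(\delta_2)-\delta_2\omega(\delta_1)-[\omega(\delta_1),\omega(\delta_2)]. \tag{5.3}$$

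**Lemma 5.1.** *Let $\mathbb E\subset\mathbb K$ be a $\partial$-stable subfield containing $\mathbb C$. There is a complex Lie subalgebra $\mathfrak h(\mathbb E)\subset\mathfrak{sp}(4,\mathbb C)$ such that*
$$\{\omega(\delta):\ \delta\mathbb E=0\}=\mathbb K\otimes\mathfrak h(\mathbb E).$$

*Proof.* The left-hand side is a $\mathbb K$-vector space $S$. If $\delta$ kills $\mathbb E$, so does $[\partial,\delta]$. By (5.3), $\omega([\partial,\delta])=\partial\omega(\delta)$, so $S$ is $\partial$-stable.

Take the reduced echelon basis of $S$. The derivative of a basis vector lies in $S$ and vanishes at all pivots, so it is zero. Thus $S$ is spanned by constant matrices, and it is stable under every $\mathbb C$-derivation. Applying (5.3) to two derivations that kill $\mathbb E$ now gives $[S,S]\subset S$. $\square$

**Proposition 5.2.** *Two elements of $\mathbb F$ that lie in a common tower, in any parameter $u$, are algebraically dependent over $\mathbb C$.*

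*Proof.* Let $\mathbb K$ be the field of germs. The $L_x$ extend to $\mathbb K$, so $\mathfrak h(\mathbb K_0)=\mathfrak{sp}(4,\mathbb C)$.

A derivation that kills $\mathbb K_{i-1}$ and a transcendence basis of $\mathbb K_i/\mathbb K_{i-1}$ kills $\mathbb K_i$. Hence $\mathfrak h(\mathbb K_i)$ has codimension at most two in $\mathfrak h(\mathbb K_{i-1})$. The maximal subalgebras of the ten-dimensional algebra $\mathfrak{sp}(4,\mathbb C)$ have dimensions $7,7,6,3$. By induction, $\mathfrak h(\mathbb K_n)=\mathfrak{sp}(4,\mathbb C)$.

Suppose $\mathbb K_n$ contained two algebraically independent elements of $\mathbb F$. The restrictions to $\mathbb F$ of the derivations killing $\mathbb K_n$ would then span at most $11-2=9$ dimensions over $\mathbb K$. Since $\omega(\delta)$ depends only on this restriction, we would have $\dim\mathfrak h(\mathbb K_n)\le9$. $\square$

### 5.2 Algebraic independence of the derivatives of the prepotential

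The next statement is due to Zudilin [9] for the quintic. Take $\mathbb K=\mathbb F$ and $\mathbb E=\mathbb C(C,H,H',\dots)$. Let $x\in\mathfrak h(\mathbb E)$, say $x=\omega(\delta)$ with $\delta\mathbb E=0$.

The ratios of the entries of $\Omega$ lie in $\mathbb E$, so $\delta\Omega=x\Omega+\delta z\,\Omega_z$ is proportional to $\Omega$. Since $\langle\Omega,\Omega_z\rangle=0$, we get $\langle\Omega,x\Omega\rangle=0$. The bilinear form $\langle\cdot,x\,\cdot\rangle$ is symmetric and the entries of $\Omega$ are independent, so $x=0$.

Every derivation killing $\mathbb E$ is therefore a multiple of $D$, and it vanishes because it kills $C$. Thus $\mathbb F$ is algebraic over $\mathbb E$. Once a derivative of $H$ is algebraic over $C$ and the preceding derivatives, all the later ones are too. It follows that each of the sets

$$\{C,H,H',\dots,H^{(9)}\},\qquad\{C,H,f,J',\dots,J^{(8)}\} \tag{5.4}$$

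is a transcendence basis of $\mathbb F$. By (2.4), the two sets generate the same field.

### 5.3 Absence of a closed form

Suppose $\phi$ and $V$ lie in a tower. If $m=0$, an algebraic step adjoins $P$ and $P_\phi$. If $m\neq0$, put $y=m^2e^{\hat J}$. Equations (2.1) and (2.2) give

$$P_\phi^2=\frac{y\,P^2}{3y+V-g^2P^2},\qquad y_\phi=\frac{y\,P}{P_\phi}. \tag{5.5}$$

So adjoining $P,y,P_\phi$ is a step of transcendence degree at most two.

In either case $J'=P-\xi$ and $J''=P_\phi^2$ lie in a tower. They are algebraically independent by (5.4), which contradicts Proposition 5.2. Together with Section 4, this proves parts a) and b) of the theorem.

The same contradiction arises if one uses $J=-\log4H$ in place of (2.4).

The bound two in Definition 3.2 cannot be raised. Choose a chain of subgroups of $\mathrm{Sp}(4,\mathbb C)$ that starts with a parabolic subgroup of codimension three and then descends one dimension at a time. The fields of invariants lead from $\mathbb C(M)$ to $\mathbb F$ in steps of degree at most three, with $u=z$. From $\mathbb F$ one reaches $\phi$ and $V$ by Liouvillian steps.

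### 5.4 The order of the potential is nine

Let $m=0$, $\mathbb K=\mathbb F$ and $\mathbb E_0=\mathbb C(J',J'',\dots)$. By (2.2), $\mathbb C(P,P_\phi,\dots)=\mathbb E_0(\sqrt{J''})$, and this field is algebraic over $\mathbb C(V,V_\phi,\dots)$. So part c) is equivalent to $\mathrm{trdeg}\,\mathbb E_0=9$.

**The field $\mathbb E_0(C)$ has degree nine.** The lower bound follows from (5.4). For the upper bound, note that the variations $\delta\mathcal F=t$ and $\delta\mathcal F=\mathcal F$ at fixed $t$ are induced by elements of $\mathfrak{sp}(4,\mathbb C)$. The corresponding derivations $L_x$ kill $C$ and commute with $D$. They act on $(H,f)$ as $(C,0)$ and $(H,f)$ respectively. They are therefore linearly independent over $\mathbb F$, and both kill $\mathbb E_0(C)$. The degree is thus at most $11-2$.

**The coordinate $C$ is algebraic over $\mathbb E_0$.** We must show that every derivation $\delta$ of $\mathbb F$ killing $\mathbb E_0$ also kills $C$. On such derivations $\omega$ is injective, because $DJ'\neq0$. By Lemma 5.1 we may therefore assume $\delta=L_x+aD$, with $x$ constant and $a\in\mathbb F$.

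The commutator $[D,\delta]$ is a multiple of $D$ that kills $J'$, so it vanishes. Hence $c=\delta C$ and $\kappa=\delta f/f$ are constants. Put
$$Q=(\delta-cD)H=L_xH-H'\,L_xC .$$
This is a polynomial in $C,H,H'$, because $L_x$ acts polynomially on the ratios of the entries of $\Omega$ to the first one. The derivation $\delta-cD$ kills $C$ and commutes with $D$. Applying it to $f=H-CH'$ gives

$$Q-C\,DQ=\kappa\,(H-CH')+c\,CH''. \tag{5.6}$$

By (5.4) this is an identity in the independent variables $C,H,H',H''$. The coefficient of $H''$ gives $Q=-cH'+q(C,H)$, with $q$ a polynomial. The coefficient of $H'$ then gives $c+C\,q_H=\kappa C$. Setting $C=0$ in this polynomial identity yields $c=0$. This proves part c).

### 5.5 The potential determines its parent

Let two geometric parents, labelled 1 and 2, give the same pure $D$-term potential. By part a), both have full monodromy. We have $P_2=\lambda P_1$ for a constant $\lambda\neq0$, and (2.2) then gives

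$$f_2(C)=k\,e^{\nu C}f_1(\tilde C),\qquad\tilde C=\lambda C+c,\qquad\nu=\xi_2-\lambda\xi_1 . \tag{5.7}$$

We must show that $\nu=c=0$. Below, primes on $H_1$ denote derivatives with respect to $\tilde C$.

**The period vectors are linearly related.** We use the Ax–Schanuel theorem [11, Theorem A] in the following form. Let a flat algebraic principal connection have semisimple structure group $\mathcal G$, equal to its Galois group. Suppose an analytic curve in a horizontal leaf has Zariski closure of dimension less than $1+\dim\mathcal G$. Then the curve projects into a subvariety of the base over which the Galois group is a proper subgroup of $\mathcal G$.

Apply this on $M_1\times M_2$, with $\mathcal G=\mathrm{Sp}(4)\times\mathrm{Sp}(4)$, to the curve parametrized by $C$. By (5.4) and (5.7), $\mathbb F_2$ is algebraic over $\mathbb F_1(e^{\nu C},H_2)$. The Zariski closure thus has dimension at most $13<21$. So there is an algebraic curve, dominating both $M_1$ and $M_2$, over which the joint monodromy is not dense in $\mathcal G$.

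The Lie algebra of its closure surjects onto both factors. It is therefore the graph of an automorphism of $\mathfrak{sp}(4,\mathbb C)$, and all such automorphisms are inner. On a finite cover we obtain a flat isomorphism $\gamma$ of the two local systems, unique up to scale by Schur's lemma. By H3 and this uniqueness, $\gamma$ has pure Hodge type. Being invertible, it has type $(0,0)$. Hence $\Omega_2\propto\gamma\,\Omega_1$.

**The constants $\nu$ and $c$ vanish.** Put $v=(1,\tilde C,2H_1-\tilde CH_1',H_1')$. We have shown that there are constant linear forms $\ell_j$ with
$$(1,\ C,\ 2H_2-CH_2',\ H_2')=\big(\ell_0(v),\dots,\ell_3(v)\big)/\ell_0(v).$$
The last three entries of $v$ are algebraically independent. Comparing degrees in $\ell_1(v)=C\,\ell_0(v)$ shows that $\ell_0(v)$ is constant. So $f_2$ is a polynomial in $\tilde C,H_1,H_1'$, and $e^{\nu C}$ is a rational function $R$ of these variables.

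In the equation $DR=\nu R$, the coefficient of $H_1''$ shows that $R$ does not involve $H_1'$. The coefficient of $H_1'$ then shows that it does not involve $H_1$. Thus $e^{\nu C}$ is rational in $C$, and $\nu=0$.

Differentiating (5.7), and separately differentiating $H_2'=\ell_3(v)/\ell_0(v)$, now gives
$$k\,\frac{\tilde C}{C}\,H_1''=\frac{H_2''}{\lambda}=\alpha_1+\alpha_2\,(H_1'-\tilde CH_1'')+\alpha_3H_1''$$
with constants $\alpha_j$. By (5.4), $\alpha_2=0$ and $k\tilde C/C=\alpha_3$. Hence $c=0$. Integrating (2.4) gives part d), and Theorem 3.3 is proved.

## 6 Applications

### 6.1 The integrable potentials and the attractors

All the integrable potentials in Tables 1 and 2 of [1] are elementary. Such a potential is a geometric $D$-term descendant exactly when it has the form (3.3), up to a shift and reflection of $\phi$. This excludes every model analysed in Sections 6–8 of [1]:

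- The series $I_1$ has exponents $\pm\sqrt3\,\phi$, which do not occur in (3.3).
- The powers of $\cosh$ in the series $I_7$ are even, whereas (3.3) is not even about any point.
- The series $I_2$, with both coefficients non-zero, has exactly two exponentials or reduces to $e^{2\sqrt3\phi}$. In contrast, (3.3) has three terms or is $e^{-2\phi/\sqrt3}$. This includes the best-fit model $\gamma=-7/6$.

The same test excludes monomial potentials, natural inflation, the $\tanh$ attractors, and $V_0(1-e^{-\phi/\sqrt{3\alpha}})^2$ for every $\alpha\neq1$.

### 6.2 The algorithm of Fré and Sorin and the example $I_1B$

The algorithm in Section 9.1.2 of [1] imposes less than the definition of a descendant. It chooses a coordinate $U$ and requires only that $\mathcal B=\frac12e^{-J}$ solve

$$w_{UUUU}+(c_2w_U)_U=0,\qquad\text{so that}\qquad c_2=\frac{\mathrm{const}-\mathcal B_{UUU}}{\mathcal B_U}. \tag{6.1}$$

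Our method covers this weaker requirement as well. Suppose that $\phi$ and $V$ lie in a tower in $U$. Since $J=2\int V\,d\phi/V_\phi$, so do $\mathcal B$ and $c_2$. For any solution $w$, the derivative $y=w_U$ obeys $y_{UU}+c_2y=\mathrm{const}$. Hence all four solutions lie in a tower.

Suppose that, after some local change of variable and a common rescaling, these solutions are the periods of a variation as in Definition 3.1. Full monodromy is excluded by Proposition 5.2, applied to the ratios of periods. The quadratic case is excluded because its periods span only two dimensions.

Only the twisted cubic remains. For it the quartic covariant $w_4$ of [1, 14] vanishes. For (6.1) this covariant is $-\frac3{10}(c_2)_{UU}-\frac9{100}c_2^2$. A geometric origin therefore requires

$$10\,(c_2)_{UU}+3\,c_2^2=0. \tag{6.2}$$

In the worked example $I_1B$ of [1], $\mathcal B=\frac12U^{4/3}e^{2\mu U^2/3}$. Near $U=0$ this gives the Puiseux expansion $c_2=\frac29U^{-2}+O(U^{-1/3})$. The left-hand side of (6.2) begins with $\frac{364}{27}U^{-4}$. So this equation does not come from a Calabi–Yau family, for any value of $\mu$ or of the integration constant.

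### 6.3 Flux potentials

The obstruction also applies to potentials that do not use the descendant construction. Keep the reality condition and full monodromy, and consider

$$V=e^{\mathcal K}\big(g_{t\bar t}^{-1}|W_t+\mathcal K_tW|^2-\kappa|W|^2\big), \tag{6.3}$$

where $W$ is a non-zero complex linear combination of the entries of $\mathbf V$. The values $\kappa=3,0,-1$ give the $\mathcal N=1$, no-scale and black-hole potentials. Let $\phi$ be proportional to the Weil–Petersson length along $t=iC$, with all other fields held fixed. Then **$V(\phi)$ has no closed form.**

To prove this, write $W=q_0+q_1C+q_2(2H-CH')+q_3H'$ on the axis. Using $H''=fJ'/C$, we find $|W_t+\mathcal K_tW|=|W'+\frac12J'W|=|a+bJ'|$, where
$$a=q_1+q_2H',\qquad b=(q_3-q_2C)\frac fC+\frac W2 .$$
By (2.5),
$$V=\frac1f\left[\frac{(a+bJ')(\bar a+\bar bJ')}{J'\,(J'+2/C)}-\frac\kappa4\,W\overline W\right],$$
where the bar conjugates the $q_j$.

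If this expression were independent of $J'$, the numerator would vanish at $J'=0$ and at $J'=-2/C$. That forces $a=0$ and then $b=0$, so all $q_j$ vanish by (5.4).

Thus $V\in\mathbb C(C,H,H',H'')$ depends on $H''$, and $V_\phi^2\propto(V')^2/g_{t\bar t}$ depends on $H'''$. The two are algebraically independent elements of $\mathbb F$. By Proposition 5.2 they cannot lie in a tower.

## 7 Conclusions and Perspectives

Every positive analytic potential has local special Kähler parents near its non-critical points. Among Liouvillian $D$-term potentials, however, only the three in (3.3) have a geometric parent. Only one of these three has a minimum, and it is the Starobinsky potential. We close with the limits of this result and the questions it leaves.

**a)** The theorem concerns exact identities. An elementary potential can still approximate a Calabi–Yau descendant well. At large $C$, for example, the quintic has $J=-3\log C+\mathrm{const}+o(1)$.

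**b)** A $D$-term descendant with instanton corrections determines its parent, so the reconstruction proposed in [1] has a unique answer whenever it has a geometric one. Its input must be a function of differential order nine with no closed form. We have not given an intrinsic test that recognizes the geometric potentials among all functions of that order.

**c)** The string mechanism that would produce the descendant from its parent remains a conjecture of [1], and none of our proofs uses it. We have also treated only one modulus. An extension to several moduli would have to account for the choice of trajectory in moduli space.
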